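\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathrm{R}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\ZZ}{\mathrm{Z}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\card}{\mathrm{card}}
\newcommand{\dist}{\mathrm{dist}}

\title[Sign conditions on varieties]{A short proof of the bound on the realizations of sign conditions of polynomials restricted to varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be a real variety of degree $D$ and dimension $p$ whose real locus has dimension $p$ at each of its points. Basu and Parida bounded the number of connected components of the realizations on $V$ of all sign conditions on $s$ polynomials of degree at most $d$, independently of the ambient dimension. We give a short proof of their theorem, including its explicit constants. We attach to each component a critical point of a single polynomial, and count these points with one application of B\'ezout's theorem. The same proof gives the bound $D(2D+8sd)^p$. For fixed $p$ this is optimal up to a constant factor, which closes a gap left open in their paper.
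\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\R$ be a real closed field and $\mathcal P\subset\R[X_1,\ldots,X_N]$ a finite set. A \emph{sign condition} on $\mathcal P$ is a map $\sigma:\mathcal P\to\{0,1,-1\}$. Its \emph{realization} on $S\subset\R^N$ is
\[
\RR(\sigma,S)=\{x\in S\mid \mathrm{sign}(P(x))=\sigma(P)\text{ for all }P\in\mathcal P\}.
\]
Over any field, a \emph{zero-nonzero pattern} is a map $\pi:\mathcal P\to\{0,1\}$. Its realization $\RR(\pi,S)$ consists of the points of $S$ at which exactly those $P$ with $\pi(P)=0$ vanish. A sign condition or pattern is \emph{realizable} on $S$ if its realization is non-empty.

\subsection{Background and prior work}
Many counting arguments in discrete geometry and complexity theory rest on the following estimate.

\begin{thmx}\cite{Warren,PR}
The realizations on $\R^N$ of all sign conditions on $s$ polynomials of degree at most $d$ have $(O(sd))^N$ semi-algebraically connected components in total.
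\end{thmx}

Versions in which $\R^N$ is replaced by a variety were obtained in \cite{BPR05,BB,Walsh}, and all of these depend on $N$. Laszlo and Viterbo \cite{LV} bounded the Betti numbers of a non-singular real projective variety by its degree and dimension alone. To state the result that concerns us, we need some terminology.

\subsection{Basic definitions and notation}
A \emph{variety} is an irreducible algebraic set over an algebraically closed field. The degree of an algebraic set is the sum of the degrees of its irreducible components. We put $\C=\R[i]$, and call a variety $V\subset\C^N$ \emph{real} if it is invariant under conjugation. Its real locus is $V(\R)=V\cap\R^N$. We write $\ZZ(f)$ for the zero set of $f$.

A \emph{component} of a semi-algebraic set $S$ always means a semi-algebraically connected component. The number of components is $b_0(S)$, and $\dim_xS$ is the local dimension of $S$ at $x$. We abbreviate
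\[
b_0(\mathcal P,S)=\sum_{\sigma\in\{0,1,-1\}^{\mathcal P}}b_0(\RR(\sigma,S)).
\]
This number is at least the number of sign conditions realizable on $S$.

The main theorem of Basu and Parida is the following.

\begin{thmx}\cite[Theorem 2]{BP}\label{thmx:BP}
Suppose that $V\subset\C^N$ has degree $D$ and dimension $p$, and is a union of real varieties $V_1,\ldots,V_m$ satisfying
\begin{equation}\label{eq:hyp}
\dim_xV_i(\R)=\dim V_i\qquad(1\le i\le m,\ x\in V_i(\R)).
\end{equation}
If $\mathcal P$ consists of $s$ real polynomials of degree at most $d$, then $b_0(\mathcal P,V(\R))$ is at most
\[
\mathsf B(D,d,s,p)=28Dd(8Dd-1)^{p-1}\Bigl(2\sum_{j=1}^{p-1}4^j\binom sj+4^p\binom sp\Bigr)+14D(4D-1)^p .
\]
In particular, it is at most $O(1)^pD^p((sd)^p+D)$.
\end{thmx}

The proof in \cite[\S4.2]{BP}, which is the only one we know of, takes nine lemmas and three propositions. It adjoins $s+4$ infinitesimals and reduces the problem to a family of algebraic sets, indexed by subsets of the perturbed polynomials. Each of these sets is replaced by a level set of a sum of squares and projected generically to a hypersurface. Multiple points of the projection are shown to be singular, and the Ole\u{\i}nik--Petrovski\u{\i} inequality is applied to the non-singular part.

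\subsection{Summary of main contributions}
We prove Theorem~\ref{thmx:BP}, with a smaller bound, by a direct count of the critical points of one polynomial on $V$ (Theorem~\ref{thm:ordered} and Corollary~\ref{cor:BP}). The argument needs no infinitesimals, no auxiliary family of algebraic sets and no earlier bound on Betti numbers. For completeness we also give a one-paragraph proof of the companion bound of \cite{BP} for zero-nonzero patterns (Theorem~\ref{thm:algebraic}).

\subsubsection{Methods}
The usual equations for critical points on $V$ involve $N-p$ Lagrange multipliers, or Jacobian minors of order about $N-p$. This is how $N$ enters the count. We avoid it by showing that, after multiplication by the square of one polynomial, differentiation along $V$ raises degrees by at most $2D-3$ (Proposition~\ref{prop:derivative}).

This follows from Kronecker's parametrization of a variety \cite{Kronecker,GLS}, which we prove in the form needed. The same parametrization is used in the appendix of \cite{BP} to treat products of varieties. There it is substituted into polynomials, which multiplies their degrees by a factor of order $D$. Here it is differentiated, which only adds $O(D)$.

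The other ingredients are known ideas. The thickening in Proposition~\ref{prop:separation} is a finite version of the perturbation in \cite{PR} and \cite[Chapter 13]{BPRbook}, also used in \cite{BP}. Regions are counted by critical points of a product of polynomials in \cite{CHKS}, and with an additional generic quadric in \cite{HRSS,BSW}. Cummings, Hauenstein, Hong and Smyth \cite{CHHS} use such points to compute the components of the non-singular part of a real variety. Critical points are counted by a bihomogeneous B\'ezout bound in \cite{ST}, and by degrees of polar varieties in \cite{SS}.

\subsubsection{Tightness}
For fixed $p$, our bound has the same order as the lower bound in \cite{BP}. This settles the first open problem of \cite[\S6]{BP} in every fixed dimension (Remark~\ref{rem:tight}).

\medskip
The results are stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proofs}. Section~\ref{sec:open} lists two questions.

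\section{Upper bounds on zero-nonzero patterns and sign conditions}\label{sec:main}

\subsection{Bound on the number of realizable zero-nonzero patterns}

\begin{theorem}\cite[Theorem 1]{BP}\label{thm:algebraic}
Let $V$ be an affine (resp.\ projective) algebraic set of degree $D$ and dimension at most $p$ over an algebraically closed field. Let $\mathcal P$ consist of $s$ polynomials (resp.\ homogeneous polynomials) of degree at most $d$. Then
\[
\sum_{\pi\in\{0,1\}^{\mathcal P}}\deg\overline{\RR(\pi,V)}\le D\sum_{j=0}^p\binom sjd^j,
\]
where the bar denotes Zariski closure. In particular, the right-hand side bounds the number of realizable patterns.
\end{theorem}

\subsection{Bound on the number of realizable sign conditions}

\begin{theorem}\label{thm:ordered}
Under the hypotheses of Theorem~\ref{thmx:BP},
\[
b_0(\mathcal P,V(\R))\le\mathsf A(D,d,s,p):=D\sum_{j=0}^p\binom sj\binom pj(4d)^j(2D+4d-1)^{p-j}.
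\]
\end{theorem}

\begin{corollary}\label{cor:BP}
Theorem~\ref{thmx:BP} holds. Under its hypotheses we also have
\[
b_0(\mathcal P,V(\R))\le D(2D+8sd)^p .
\]
\end{corollary}

\begin{remark}[Tightness]\label{rem:tight}
Fix $p\ge1$. The following two examples in $\C^{p+1}$ are essentially those given in \cite{BP} after Theorem 2.

If $V$ is a union of $D$ parallel real hyperplanes, and each member of $\mathcal P$ is a product of $d$ generic affine forms, then there are at least $D\sum_{j\le p}\binom{sd}{j}$ components. For small $\eps>0$, the real locus of the non-singular hypersurface
\[
\sum_{i=1}^{p+1}\prod_{j=1}^{\lfloor D/2\rfloor}(X_i-j)^2=\eps
\]
has at least $\lfloor D/2\rfloor^{p+1}$ components. Hence the largest value of $b_0(\mathcal P,V(\R))$ has order exactly $D(D+sd)^p$, with constants depending only on $p$.
\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:algebraic}}
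This is an induction in the manner of \cite{Heintz,JS}.

\begin{proof}[Proof of Theorem~\ref{thm:algebraic}]
Write $e(\mathcal P,V)$ for the left-hand side. We use induction on $s$, the case $s=0$ being clear. Degree is subadditive under unions, so we may take $V$ irreducible. Choose $P\in\mathcal P$ and put $\mathcal P'=\mathcal P\setminus\{P\}$. If $P$ vanishes on $V$, then $e(\mathcal P,V)=e(\mathcal P',V)$ and we are done. Otherwise, consider first the patterns with $\pi(P)=1$. For these, $\RR(\pi,V)$ is Zariski open in $\RR(\pi|_{\mathcal P'},V)$, so its closure is a union of irreducible components of $\overline{\RR(\pi|_{\mathcal P'},V)}$. They therefore contribute at most $e(\mathcal P',V)$. The other patterns contribute $e(\mathcal P',V\cap\ZZ(P))$. The set $V\cap\ZZ(P)$ is empty, or has dimension at most $p-1$ and degree at most $Dd$ by B\'ezout's inequality. The induction hypothesis and the identity $\binom{s-1}{j}+\binom{s-1}{j-1}=\binom sj$ finish the proof.
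\end{proof}

\subsection{Proofs of Theorem~\ref{thm:ordered} and Corollary~\ref{cor:BP}}

\subsubsection{Preliminaries}
From real algebraic geometry we use the basic properties of components and dimension, the implicit function theorem, and the fact that a continuous semi-algebraic function on a non-empty closed and bounded semi-algebraic set attains its extrema. These hold over every real closed field \cite[Chapter 2]{BCR}. We also use the theorem on the dimension of fibers, and the fact that the closure of a linear image of a variety has degree at most that of the variety \cite[Lemma 2]{Heintz}.

Finally, we need the classical B\'ezout bound for two groups of variables (cf.\ \cite[\S\S8.4, 12.2]{Fulton}). We recall its proof.

\begin{thmx}[Bihomogeneous B\'ezout]\label{thmx:bezout}
Let $V\subset\C^N$ be a variety of degree $D$ and dimension $p$. For $1\le l\le p+s$, let $f_l\in\C[X_1,\ldots,X_N,M_1,\ldots,M_s]$ have degree at most $e_l$ in $X$ and at most $1$ in $M$. Then the number of isolated common zeros of the $f_l$ in $V\times\C^s$ is at most $D$ times the $p$-th elementary symmetric function of $e_1,\ldots,e_{p+s}$.
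\end{thmx}

\begin{proof}
Regard $f_l$ as a form of bidegree $(e_l,1)$ on $W_0=\overline V\times\PP^s\subset\PP^N\times\PP^s$. To obtain $W_l$ from $W_{l-1}$, discard the irreducible components contained in $\ZZ(f_l)$ and intersect the rest with $\ZZ(f_l)$. No isolated zero is lost, because a discarded component has dimension $p+s-l+1$, while only $p+s-l$ equations remain.

The two hyperplane classes $H,L$ are base point free, so the intersection number $[W_l]\cdot\prod_{i>l}(e_iH+L)$ does not increase with $l$. For $l=0$ it is the stated bound, and for $l=p+s$ it is $\card(W_{p+s})$.
\end{proof}

\subsubsection{Outline of the proof of Theorem~\ref{thm:ordered}}
We mark a point in each component to be counted. We then find a polynomial $f=q\,w\,g_1\cdots g_s$ such that the marked points, after a small displacement, lie in distinct bounded components of $V(\R)\setminus\ZZ(f)$. The factors $g_i$ separate the marked points, $w$ removes the singularities of $V$, and $q$ defines a generic ball. Each of these components contains a maximum of $f^2$, so it suffices to count the critical points of $f$.

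\subsubsection{Proof of Theorem~\ref{thm:ordered}}
Constant polynomials can be deleted from $\mathcal P=\{P_1,\ldots,P_s\}$, so we assume that $d\ge1$ if $s\ge1$. In Propositions~\ref{prop:derivative} and \ref{prop:critical}, $V\subset\C^N$ is a real variety of degree $D$ and dimension $p$. The coordinates are numbered so that $X_1,\ldots,X_p$ are algebraically independent on $V$.

\begin{proposition}[Derivatives of low degree]\label{prop:derivative}
There is a real polynomial $w$, not identically zero on $V$, with the following properties.
\begin{enumerate}[(a)]
\item The set $V^\circ=V\setminus\ZZ(w)$ is non-singular, and $X_1,\ldots,X_p$ are local coordinates at each of its points. We denote the corresponding partial derivatives on $V^\circ$ by $\partial_1,\ldots,\partial_p$.
\item On $V^\circ$, the function $w\,\partial_kw$ agrees with a polynomial of degree at most $2D-3$. For every polynomial $G$, the function $w^2\partial_kG$ agrees with a polynomial of degree at most $\deg G+2D-3$.
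\end{enumerate}
(A polynomial of negative degree is zero.)
\end{proposition}

\begin{proposition}[Separation]\label{prop:separation}
Let $K\subset\R^N$ be closed, bounded and semi-algebraic. Let $\Lambda\subset K$ be a finite set having at most one point in each component of each $\RR(\sigma,K)$. Then there are $0<\delta<\eps$ in $\R$ such that, with
\[
g_i=(P_i^2-\delta^2)(P_i^2-\eps^2),
\]
the points of $\Lambda$ lie in distinct components of $K\setminus\ZZ(g_1\cdots g_s)$.
\end{proposition}

For $a=(a_0,\ldots,a_p)\in\C^{p+1}$, put
\[
q_a=a_0+a_1X_1+\cdots+a_pX_p-(X_1^2+\cdots+X_N^2).
\]

\begin{proposition}[Bound on critical points]\label{prop:critical}
Let $w$ be as in Proposition~\ref{prop:derivative}, let $g_1,\ldots,g_s$ have degree at most $4d$, and put $g=wg_1\cdots g_s$. For all $a$ outside a proper algebraic subset of $\C^{p+1}$, the function $q_ag$ has at most $\mathsf A(D,d,s,p)$ critical points on $V\setminus\ZZ(g)$.
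\end{proposition}

We prove the three propositions in turn, and then combine them.

\begin{proof}[Proof of Proposition~\ref{prop:derivative}]
For each $t\in\R^N$, the map $x\mapsto(t\cdot x,x_1,\ldots,x_p)$ sends $V$ into a hypersurface of degree at most $D$ in $\C^{p+1}$. So the monomials of degree at most $D$ in $t\cdot X,X_1,\ldots,X_p$ are linearly dependent on $V$. As $V$ is real, they are dependent over $\R$. Their coordinates in a basis of $\R[X]_{\le D}|_V$ are polynomials in $t$. By the vanishing of minors, they remain dependent when $t$ is replaced by a vector $T$ of indeterminates.

Hence there is a non-zero $\Phi\in\R[T,Y_0,\ldots,Y_p]$, of degree at most $D$ in $Y$, with
\begin{equation}\label{eq:Phi}
\Phi(t,\,t\cdot x,\,x_1,\ldots,x_p)=0\qquad(t\in\C^N,\ x\in V).
\end{equation}
Choose such a $\Phi$ of least degree in $Y_0$. This degree is positive, because $X_1,\ldots,X_p$ are algebraically independent on $V$. By minimality, $\partial\Phi/\partial Y_0$ does not satisfy \eqref{eq:Phi}. So we can fix $\tau\in\R^N$ such that, with $u=\tau\cdot X$, the polynomial
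\[
w=\frac{\partial\Phi}{\partial Y_0}(\tau,u,X_1,\ldots,X_p)
\]
is not identically zero on $V$. Let $F_k$ and $v_j$ be the values of $\partial\Phi/\partial Y_k$ and $-\partial\Phi/\partial T_j$ at the same argument. These are polynomials in $u,X_1,\ldots,X_p$, with
\[
\deg w,\ \deg F_k\le D-1,\qquad \deg v_j\le D.
\]

Differentiating \eqref{eq:Phi} with respect to $t_j$ at $t=\tau$ gives Kronecker's relation $wX_j=v_j$ on $V$. Now differentiate \eqref{eq:Phi} at $t=\tau$, and also this relation, along $V$:
\begin{equation}\label{eq:diff}
w\,du=-\sum_{k=1}^pF_k\,dX_k,\qquad w\,dX_j=dv_j-X_j\,dw\quad(1\le j\le N).
\end{equation}
At a point of $V^\circ$, the first equation puts $du$ in the span of $dX_1,\ldots,dX_p$. Therefore $dw$ and $dv_j$ lie in this span, and by the second equation so does every $dX_j$. Thus $dX_1,\ldots,dX_p$ span the Zariski cotangent space, whose dimension is at least $p$. This proves (a).

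Let $h$ be a polynomial in $u,X_1,\ldots,X_p$. The first equation of \eqref{eq:diff} gives
\[
w\,\partial_kh=w\,\frac{\partial h}{\partial X_k}-F_k\,\frac{\partial h}{\partial u},
\]
which has degree at most $\deg h+D-2$. Taking $h=w$ proves the first claim of (b). Taking also $h=v_j$ shows that
\[
w^2\partial_kX_j=w\,\partial_kv_j-X_j\,(w\,\partial_kw)
\]
has degree at most $2D-2$. The second claim follows by the chain rule.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:separation}]
Take $\eps>0$ smaller than all the non-zero values $|P_i(x)|$, $x\in\Lambda$, and let $0<\delta<\eps$. Then no $g_i$ vanishes at a point of $\Lambda$. Let $x\in\Lambda$ realize $\sigma$, and let $C_x$ be its component in $K\setminus\ZZ(g_1\cdots g_s)$. Throughout $C_x$ we have
\begin{equation}\label{eq:thick}
|P_i|<\delta\ \text{ if }\sigma(P_i)=0,\qquad \sigma(P_i)P_i>\eps\ \text{ otherwise}.
\end{equation}
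So $C_x$ contains no point of $\Lambda$ with a different sign condition.

Suppose that another point $x'\in\Lambda$ realizes $\sigma$. Put
\[
S=\{z\in K\mid\sigma(P_i)P_i(z)\ge\eps\text{ whenever }\sigma(P_i)\ne0\},\qquad
h=\max_{\sigma(P_i)=0}|P_i|,
\]
where an empty maximum is $0$. The set $S_0=\{z\in S\mid h(z)=0\}$ is closed and bounded, contains $x$ and $x'$, and lies in $\RR(\sigma,K)$. Hence the component $S_x$ of $x$ in $S_0$ does not contain $x'$.

Choose $0<\rho<\dist(S_x,S_0\setminus S_x)$. The closed and bounded set
\[
\Gamma=\{z\in S\mid\dist(z,S_x)=\rho\}
\]
misses $S_0$, so $h\ge\eta$ on $\Gamma$ for some $\eta>0$ independent of $\delta$. If $\delta\le\eta$, then \eqref{eq:thick} gives $C_x\subset S\setminus\Gamma$. By connectedness $\dist(\cdot,S_x)<\rho$ on $C_x$, so $x'\notin C_x$. There are finitely many pairs $x,x'$, so one $\delta$ works for all of them.
\end{proof}

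\begin{proof}[Proof of Proposition~\ref{prop:critical}]
Put $U=V\setminus\ZZ(g)\subset V^\circ$. The critical points of $q_ag$ on $U$ are the solutions of
\begin{equation}\label{eq:crit}
\partial_kq_a+q_a\Bigl(\frac{\partial_kw}{w}+\sum_{i=1}^s\frac{\partial_kg_i}{g_i}\Bigr)=0\qquad(1\le k\le p).
\end{equation}
For fixed $x\in U$, the map $a\mapsto(q_a(x),\partial_1q_a(x),\ldots,\partial_pq_a(x))$ is an affine bijection of $\C^{p+1}$. So the values of $a$ satisfying \eqref{eq:crit} at $x$ form a line. The set of all solutions $(x,a)$ therefore has dimension at most $p+1$, and its fiber over a generic $a\in\C^{p+1}$ is finite. Fix such an $a$.

Introduce unknowns $M_i=q_a/g_i$, and multiply \eqref{eq:crit} by $w^2$:
\begin{align*}
M_ig_i-q_a&=0&&(1\le i\le s),\\
w^2\partial_kq_a+q_a\,(w\,\partial_kw)+\sum_{i=1}^sM_i\,(w^2\partial_kg_i)&=0&&(1\le k\le p).
\end{align*}
By Proposition~\ref{prop:derivative}(b), these can be written as polynomial equations of degree at most $1$ in $M$. In $X$, the first $s$ have degree at most $4d$, and the last $p$ have degree at most $2D+4d-1$.

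Their solutions in the open subset $U\times\C^s$ of $V\times\C^s$ correspond bijectively to the critical points. These solutions are finite in number, and hence isolated. Theorem~\ref{thmx:bezout} bounds their number by $\mathsf A(D,d,s,p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ordered}]
After dropping redundant members, the $V_i$ are the irreducible components of $V$, and their degrees add up to $D$. We have $b_0(\mathcal P,V(\R))\le\sum_ib_0(\mathcal P,V_i(\R))$, and $\mathsf A(D,d,s,p)/D$ is non-decreasing in $D$ and $p$. So we may assume that $V$ is irreducible.

Let $\Lambda$ consist of one point from each component of each $\RR(\sigma,V(\R))$. Let $B$ be an open ball, centered at the origin, that contains $\Lambda$. Proposition~\ref{prop:separation}, applied to $K=V(\R)\cap\overline B$, gives $g_1,\ldots,g_s$ of degree at most $4d$ such that the points of $\Lambda$ lie in distinct components of $K\setminus\ZZ(g_1\cdots g_s)$.

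Take $w$ from Proposition~\ref{prop:derivative}. Since $\dim(V\cap\ZZ(w))<p$, hypothesis \eqref{eq:hyp} implies that $w$ vanishes on no non-empty open subset of $V(\R)$. We may therefore move each point of $\Lambda$ slightly, within $B$ and within its component of $K\setminus\ZZ(g_1\cdots g_s)$, so that $g=wg_1\cdots g_s$ has no zero on $\Lambda$.

Consider those $a\in\R^{p+1}$ for which the ball $\{q_a>0\}$ contains $\Lambda$ and is contained in $B$. They form a set with non-empty interior, as one sees by perturbing a ball concentric with $B$ and slightly smaller. This set is Zariski dense in $\C^{p+1}$, so it contains an $a$ for which Proposition~\ref{prop:critical} applies. Put $f=q_ag$.

For $x\in\Lambda$, let $E_x$ be the component of $V(\R)\setminus\ZZ(f)$ containing $x$. We have $q_a>0$ on $E_x$, so $E_x\subset K\setminus\ZZ(g_1\cdots g_s)$. Hence the sets $E_x$ are bounded and pairwise disjoint. Each is open in $V(\R)$, and $f$ vanishes on $\overline{E_x}\setminus E_x$. Thus $f^2$ attains its maximum over $\overline{E_x}$ at a point $z_x\in E_x$.

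As $w(z_x)\neq0$, the functions $X_1,\ldots,X_p$ are local coordinates on $V(\R)$ at $z_x$, by Proposition~\ref{prop:derivative}(a) and the implicit function theorem. Therefore $\partial_kf(z_x)=0$ for all $k$. The $z_x$ are thus distinct critical points of $f$ on $V\setminus\ZZ(g)$, and Proposition~\ref{prop:critical} gives
\[
b_0(\mathcal P,V(\R))=\card(\Lambda)\le\mathsf A(D,d,s,p).\qedhere
\]
\end{proof}

\begin{remark}
The unknowns $M_i$ serve only to produce the binomial coefficients. Multiplying \eqref{eq:crit} by $w^2g_1\cdots g_s$ instead gives $p$ equations on $V$ of degree at most $2D+4sd-1$. The ordinary B\'ezout inequality then yields the bound $D(2D+4sd-1)^p$, which already implies the asymptotic form of Theorem~\ref{thmx:BP}.
\end{remark}

\subsubsection{Proof of Corollary~\ref{cor:BP}}
It remains to compare the two bounds.

\begin{proof}[Proof of Corollary~\ref{cor:BP}]
If $sd=0$, we may apply Theorem~\ref{thm:ordered} with $s=d=0$. In that case, and also when $p=0$, it gives the bound $D(2D-1)^p$, which implies all the claims. So let $s,d,p\ge1$, and put $e=2D+4d-1$.

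Since $\binom sj\le s^j$, the binomial theorem gives
\[
\mathsf A(D,d,s,p)\le D(e+4sd)^p\le D(2D+8sd)^p\le10^pD^p\bigl((sd)^p+D\bigr).
\]

For the explicit bound, put $n=8Dd-1$ and $\beta=\sum_{j=1}^p4^j\binom sj\ge4$. We have $e+d\le7Dd-1\le\frac78n$ and $p(\frac78)^{p-1}\le\sum_{i\ge0}(\frac78)^i=8$. Hence $p(e+d)^{p-1}\le8n^{p-1}$, and consequently
\begin{align*}
\binom pjd^je^{p-j}&\le(e+d)^p-e^p\le pd(e+d)^{p-1}\le8dn^{p-1}\qquad(1\le j\le p),\\
e^p-(2D-1)^p&\le4dp\,e^{p-1}\le32dn^{p-1}\le8dn^{p-1}\beta.
\end{align*}
Substituting in the definition of $\mathsf A$, we obtain
\[
\mathsf A(D,d,s,p)\le D(2D-1)^p+16Dd\,n^{p-1}\beta\le\mathsf B(D,d,s,p).\qedhere
\]
\end{proof}

\section{Open problems and future work}\label{sec:open}

\begin{enumerate}[1.]
\item Hypothesis \eqref{eq:hyp} was used only to move the marked points off $\ZZ(w)$. Basu and Parida ask whether such a hypothesis is needed. Does the bound $D(2D+8sd)^p$ hold for every real variety?
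\item Our argument uses only local maxima of $f^2$. Can the other critical points be used to bound the higher Betti numbers of the realizations, when $V$ is singular, by $O(1)^pD(D+sd)^p$?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BB} S. Barone and S. Basu, \emph{On a real analog of Bezout inequality and the number of connected components of sign conditions}, Proc. Lond. Math. Soc. \textbf{112} (2016), 115--145.

\bibitem{BP} S. Basu and L. Parida, \emph{Bounds on the realizations of zero-nonzero patterns and sign conditions of polynomials restricted to varieties and applications}, arXiv:2411.11729.

\bibitem{BPR05} S. Basu, R. Pollack and M.-F. Roy, \emph{On the Betti numbers of sign conditions}, Proc. Amer. Math. Soc. \textbf{133} (2005), 965--974.

\bibitem{BPRbook} S. Basu, R. Pollack and M.-F. Roy, \emph{Algorithms in real algebraic geometry}, 2nd ed., Springer, 2006.

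\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem{BSW} P. Breiding, B. Sturmfels and K. Wang, \emph{Computing arrangements of hypersurfaces}, arXiv:2409.09622.

\bibitem{CHKS} F. Catanese, S. Ho\c{s}ten, A. Khetan and B. Sturmfels, \emph{The maximum likelihood degree}, Amer. J. Math. \textbf{128} (2006), 671--697.

\bibitem{CHHS} J. Cummings, J. D. Hauenstein, H. Hong and C. D. Smyth, \emph{Smooth connectivity in real algebraic varieties}, arXiv:2405.18578.

\bibitem{Fulton} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{GLS} M. Giusti, G. Lecerf and B. Salvy, \emph{A Gr\"obner free alternative for polynomial system solving}, J. Complexity \textbf{17} (2001), 154--211.

\bibitem{Heintz} J. Heintz, \emph{Definability and fast quantifier elimination in algebraically closed fields}, Theoret. Comput. Sci. \textbf{24} (1983), 239--277.

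\bibitem{HRSS} H. Hong, J. Rohal, M. Safey El Din and \'E. Schost, \emph{Connectivity in semi-algebraic sets I}, arXiv:2011.02162.

\bibitem{JS} G. Jeronimo and J. Sabia, \emph{On the number of sets definable by polynomials}, J. Algebra \textbf{227} (2000), 633--644.

\bibitem{Kronecker} L. Kronecker, \emph{Grundz\"uge einer arithmetischen Theorie der algebraischen Gr\"ossen}, J. Reine Angew. Math. \textbf{92} (1882), 1--122.

\bibitem{LV} Y. Laszlo and C. Viterbo, \emph{Estimates of characteristic numbers of real algebraic varieties}, Topology \textbf{45} (2006), 261--280.

\bibitem{PR} R. Pollack and M.-F. Roy, \emph{On the number of cells defined by a set of polynomials}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{316} (1993), 573--577.

\bibitem{SS} M. Safey El Din and P.-J. Spaenlehauer, \emph{Critical point computations on smooth varieties: degree and complexity bounds}, arXiv:1605.02518.

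\bibitem{ST} M. Safey El Din and P. Tr\'ebuchet, \emph{Strong bi-homogeneous B\'ezout theorem and its use in effective real algebraic geometry}, arXiv:cs/0610051.

\bibitem{Walsh} M. N. Walsh, \emph{The polynomial method over varieties}, Invent. Math. \textbf{222} (2020), 469--512.

\bibitem{Warren} H. E. Warren, \emph{Lower bounds for approximation by nonlinear manifolds}, Trans. Amer. Math. Soc. \textbf{133} (1968), 167--178.

\end{thebibliography}

\end{document}
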